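\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bd}{\mathbf d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title[Explosion time of the Keller-Segel particle system]{Large deviations for the explosion time of the supercritical Keller-Segel particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Above the critical sensitivity, the planar Keller-Segel particle system without cutoff explodes at a finite random time $\tau_N$. We prove that $\PP(\tau_N\le t)=\exp(-N\Phi(t)+o(N))$, where $\Phi(t)$ is the least energy of a drift which forces the Keller-Segel equation to blow up by time $t$. This holds for every supercritical sensitivity which is not an integer multiple of the critical one. The rate is positive exactly before the blow-up time of the equation, and we compute its short time asymptotics. At the critical sensitivity the rate is explicit.
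\end{abstract}
\maketitle

\section{Introduction and main results}

We determine, on the exponential scale, the probability that the particle system associated with the classical Keller-Segel equation collapses before the equation does.

\subsection{The Keller-Segel equation}
We study, for probability densities on $\R^2$,
\begin{equation}\label{KS}
\partial_tf_t=\Delta f_t+\chi\nabla\cdot\big((K*f_t)f_t\big),\qquad K(x)=\frac{x}{|x|^2},\quad K(0)=0.
\end{equation}
This is the chemotaxis model of \cite{KS}. It is the endpoint $\alpha=1$ of the family of kernels $x/|x|^{\alpha+1}$, which Godinho and Qui\~ninao \cite{GQ} treated for $\alpha<1$. In our normalization the classical threshold $8\pi$ of \cite{BDP} is $\chi=4$. Throughout the paper,
\[
\chi\ge4\qquad\text{and}\qquad m_c:=4/\chi .
\]
The number $m_c$ is the fraction of the mass which is needed for a collapse.

\subsection{The particle system}
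Given distinct points $x^{1,N},\dots,x^{N,N}$ and independent planar Brownian motions $B^i$, consider
\begin{equation}\label{PS}
X^i_t=x^{i,N}-\frac\chi N\sum_{j\ne i}\int_0^tK(X^i_s-X^j_s)\,ds+\sqrt2B^i_t,\qquad t<\tau_N.
\end{equation}
The \emph{explosion time} $\tau_N$ is the limit, as $\ell\to\infty$, of the first time at which three particles lie within distance $1/\ell$ of each other. By a solution we mean any weak solution such that $\int_0^t|X^i_s-X^j_s|^{-1}ds<\infty$ a.s. for $t<\tau_N$ and $i\neq j$.

For $N>\chi$, Fournier and Jourdain \cite[Theorem 7]{FJ} built such solutions from i.i.d. initial positions with an atomless law having a first moment, and proved that $\tau_N<\infty$ a.s. By conditioning, solutions exist from almost every configuration. See Tardy \cite{T2} for arbitrary starting points and for uniqueness in law, which we do not use.

We will see in Lemma \ref{expl} that the positions converge at $\tau_N$, and that more than $m_cN-2$ particles collide at that time. We freeze the particles afterwards and set $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$.

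\subsection{Notation and controlled solutions}
Let $\bP$ be the set of probability measures on $\R^2$. We metrize weak convergence by the Wasserstein distance $\bd$ with cost $|x-y|\wedge1$. We write $\la\mu,\varphi\ra=\int\varphi\,d\mu$ and $B_r=B(0,r)$. Our standing assumption is
\begin{equation}\label{H}
\mu^N_0\to f_0\text{ in }\bP,\quad\int|x|f_0(dx)<\infty,\quad\iint\log\big(1+|x-y|^{-2}\big)f_0(dx)f_0(dy)<\infty.
\end{equation}
The last condition holds if $f_0$ has a first moment and a finite entropy. The first one holds a.s. for i.i.d. samples of $f_0$, so our results apply conditionally on such samples.

\begin{defi}\label{defc}
A \emph{controlled solution} on $[0,T]$ is a flow $f\in C([0,T],\bP)\cap L^2((0,T)\times\R^2)$ which starts from $f_0$ and solves, in the sense of distributions,
\begin{equation}\label{CKS}
\partial_tf=\Delta f+\chi\nabla\cdot\big((K*f)f\big)-\nabla\cdot(hf)
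\end{equation}
for some vector field $h$ with finite energy
\[
\cE_T(h):=\frac14\int_0^T\!\!\int|h_t(x)|^2f_t(dx)\,dt .
\]
We say that $(f,h)$ \emph{blows up at time} $\zeta$ if it is a controlled solution on $[0,T]$ for all $T<\zeta$, if $\cE_\zeta(h)<\infty$ and if $\int_0^\zeta\|f_t\|_{L^2}^2dt=\infty$. We set
\[
\Phi(t):=\inf\big\{\cE_\zeta(h):\ (f,h)\text{ blows up at some time }\zeta\le t\big\}.
\]
\end{defi}

For $h=0$ and $\chi>4$ there is a unique maximal solution, and it blows up at a time $T^*\in(0,\infty)$. This is checked in Section \ref{sec5}.

\subsection{Main results}
Our main result is the following.

\begin{theo}\label{main}
Assume \eqref{H}, and let $\chi>4$ with $\chi\notin4\mathbb N$.\\
(i) For all $t>0$,
\[
\lim_{N\to\infty}\frac1N\log\PP(\tau_N\le t)=-\Phi(t).
\]
(ii) For all $t>T^*$, there are $c,C>0$ such that $e^{-CN}\le\PP(\tau_N>t)\le e^{-cN}$ for $N$ large.
\end{theo}

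The next result describes the rate.

\begin{theo}\label{rate}
Assume \eqref{H} and let $\chi>4$.\\
(i) The function $\Phi$ is finite, continuous and nonincreasing on $(0,\infty)$, and the infimum defining it is attained. We have $\Phi(t)>0$ if and only if $t<T^*$.\\
(ii) We have $\lim_{t\to0}t\,\Phi(t)=\cW/4$, where
\[
\cW:=\inf\Big\{\int|x-z|^2g(dx):\ z\in\R^2,\ 0\le g\le f_0,\ g(\R^2)=m_c\Big\}.
\]
\end{theo}

At the critical sensitivity, the formula in (ii) is exact for all times.

\begin{theo}\label{crit}
Let $\chi=4$. Assume \eqref{H} and ${\rm Var}(\mu^N_0)\to{\rm Var}(f_0)<\infty$, where ${\rm Var}(\mu)=\inf_z\int|x-z|^2\mu(dx)$. Then for all $t>0$,
\[
\lim_{N\to\infty}\frac1N\log\PP(\tau_N\le t)=-\Phi(t)=-\frac{{\rm Var}(f_0)}{4t}.
\]
\end{theo}

On the way, we find the cost of every trajectory which has not collapsed. There is no restriction on $\chi\geq 4$ or on $T$.

\begin{theo}\label{traj}
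Assume \eqref{H}. Let $f\in C([0,T],\bP)$ start from $f_0$, and assume that no $f_t$ has an atom of mass $m_c$ or more. Let $I(f)\in[0,\infty]$ be the infimum of $\cE_T(h)$ over the fields $h$ for which $f$ is a controlled solution. Then
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\PP\Big(\sup_{t\le T}\bd(\mu^N_t,f_t)\le\delta\Big)=-I(f),
\]
and the same holds with $\liminf_N$ in place of $\limsup_N$.
\end{theo}

\subsection{Comments}
The proof of propagation of chaos in \cite{GQ} follows Fournier, Hauray and Mischler \cite{FHM}. It rests on the Fisher information of the particle system, and does not reach $\alpha=1$. For $\alpha=1$, convergence of subsequences was proved in \cite{FJ} for $\chi<1$ and by Tardy \cite{T1} for $\chi\le4$. Bresch, Jabin and Wang \cite{BJW} obtained quantitative estimates on the torus in the subcritical regime. For $\chi\ge4$ and fixed $N$, Fournier and Tardy \cite{FT} described the collisions. They continue the process beyond $\tau_N$, until $\lceil m_cN\rceil$ particles collide.

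Large deviations for regular interactions are due to Dawson and G\"artner \cite{DG}. Hoeksema, Holding, Maurelli and Tse \cite{HHMT} treated kernels less singular than $K$, and Chen and Ge \cite{CG} treated the vortex model on the torus. Ji, Sun and Wu \cite{JSW} and Ji \cite{Ji} studied the Dean-Kawasaki equation with Keller-Segel interaction below the critical mass. In none of these large deviation results does the limit equation blow up. We know of no earlier computation of a large deviation rate for \eqref{PS} with $\chi>4$.

There are two difficulties. First, the energy of a control gives no global bound on the solution, so all the estimates have to be local in mass. Second, the event $\{\tau_N\le t\}$ is microscopic. A control only produces an atom of mass exactly $m_c$. A cluster with slightly fewer particles does not collapse, and the size of the cluster is only known up to $o(N)$. For the lower bound, we must show that the explosion then takes place at no further cost. This follows from Proposition \ref{rigid}: no limit of unexploded and uncontrolled systems can start from a critical atom. Its proof relies on a monotonicity formula, Lemma \ref{mono}, which needs no symmetry.

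Several ingredients are borrowed. The exponential martingales come from \cite{DG}, and the use of the logarithmic energy with $L^2$ dissipation comes from \cite{CG}. The Bessel computation and the use of a small power of the distance between two particles come from \cite{FJ}. Our generalized solutions are a form of the solutions with defect measure of \cite{Po,DS,LSV}. Local moments are a classical tool for blow-up. In particular, weights of the form $(1-|x|^2)_+^p$ appear in \cite{BKZ,BCKZ}, and the fact that collapses carry exactly the critical mass goes back to Suzuki \cite{Su}. The growth of an atom after blow-up, which lies behind Proposition \ref{rigid}, was described formally by Vel\'azquez \cite{Ve}.

Two questions are left open. For $\chi\in\{8,12,\dots\}$, the whole mass may split into critical atoms, and the proof of Proposition \ref{rigid} breaks down. For these values we prove the upper bound of Theorem \ref{main}(i), but our lower bound matches it only to first order as $t\to0$. Also, we do not identify the exact rate in Theorem \ref{main}(ii).

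\subsection{Plan of the paper}
Section \ref{sec2} contains three inequalities for a fixed measure. Section \ref{sec3} studies generalized solutions of \eqref{CKS}. In Section \ref{sec4} we prove the large deviation bounds for trajectories and Theorem \ref{traj}. Section \ref{sec5} deals with the explosion time.

\section{Preliminaries}\label{sec2}

The constants $C$ may depend on $\chi$. For $\mu\in\bP$, let $\omega_\mu(\rho)=\sup_z\mu(B(z,\rho))$. On a compact set of atomless measures, $\omega_\mu(\rho)\to0$ uniformly as $\rho\to0$.

For $\varphi\in C^2_b(\R^2)$ and $x\ne y$, put $e=(x-y)/|x-y|$ and
\[
\Gamma_\varphi(x,y)=K(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))=\int_0^1e\cdot\nabla^2\varphi(y+s(x-y))e\,ds.
\]
Let $\Gamma_\varphi(x,x)$ be the smallest eigenvalue of $\nabla^2\varphi(x)$. Then $\Gamma_\varphi$ is bounded and lower semicontinuous. Hence
\[
\cL(\mu,\varphi):=\la\mu,\Delta\varphi\ra-\frac\chi2\iint\Gamma_\varphi\,d\mu\,d\mu
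\]
is upper semicontinuous in $\mu$. It is also sublinear in $\varphi$, and $|\cL(\mu,\varphi)|\le C\|\nabla^2\varphi\|_\infty$.

For $\eta\in(0,1]$, set $k_\eta(x)=(|x|^2+\eta^2)^{-1/2}$ and $K_\eta(x)=xk_\eta(x)^2$. We have
\begin{equation}\label{ker}
\begin{gathered}
|K_\eta|\le k_\eta,\qquad|K(x)-K_\eta(x)|\le\sqrt\eta\,|x|^{-3/2},\\
|K_\eta(x)-K_\eta(y)|\le|x-y|\,k_\eta(x)k_\eta(y).
\end{gathered}
\end{equation}
For the last inequality, apply the inversion of $\R^3$ to $(x,\eta)$ and $(y,\eta)$. For $g\ge0$, the Hardy-Littlewood-Sobolev and H\"older inequalities give
\begin{equation}\label{HLS}
\big\||K|*g\big\|_{L^4}^2\le C\|g\|_{L^1}\|g\|_{L^2},\qquad\int(|K|*g)^2g\le C\|g\|_{L^1}\|g\|_{L^2}^2 .
\end{equation}
Finally, let $\varphi_\eta=\log(k_\eta/k_1)\ge0$ and
\[
V_\eta(\mu)=\iint\varphi_\eta(x-y)\mu(dx)\mu(dy),\qquad D_\eta(\mu)=\iint\eta^2k_\eta(x-y)^4\mu(dx)\mu(dy).
\]
By \eqref{H}, $\sup_\eta V_\eta(f_0)<\infty$. The first lemma is a local version of \eqref{HLS} for measures.

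\begin{lemme}\label{near}
For $\mu\in\bP$ and $0<\eta\le\rho\le1$,
\[
\int\big((k_\eta\mathbf 1_{B_\rho})*\mu\big)^2d\mu\le C\omega_\mu(\rho)D_\eta(\mu).
\]
Moreover, $\|\mu\|_{L^2}^2\le C\liminf_{\eta\to0}D_\eta(\mu)$.
\end{lemme}

\textbf{Proof.} Tile the plane by squares of side $\eta$, and let $g$ be the density obtained by averaging $\mu$ on each square. Then $\|g\|_{L^2}^2\le CD_\eta(\mu)$. Since $g\to\mu$ weakly as $\eta\to0$, the second claim follows.

If $x',y'$ lie in the same squares as $x,y$, then $k_\eta(x-y)\le C/|x'-y'|$. The integral in the first claim is thus at most $C\int((|K|\mathbf 1_{B_{4\rho}})*g)^2g$. Now tile the plane by squares $A$ of side $\rho$, and let $g_A$ be the restriction of $g$ to the $4\rho$-neighbourhood of $A$. We have $\|g_A\|_{L^1}\le C\omega_\mu(\rho)$ and $\sum_A\|g_A\|_{L^2}^2\le C\|g\|_{L^2}^2$. Apply \eqref{HLS} to each $g_A$ and sum. \fin

Where the local mass is small, the logarithmic energy is dissipated whatever the value of $\chi$.

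\begin{lemme}\label{diss}
There is $\e_0>0$ such that, if $0<\eta\le\rho\le1$ and $\omega_\mu(\rho)\le\e_0$, the function $\psi=2\varphi_\eta*\mu$ satisfies
\[
\la\mu,\Delta\psi+|\nabla\psi|^2\ra+\frac\chi2\iint|\Gamma_\psi|\,d\mu\,d\mu\le-3D_\eta(\mu)+C\rho^{-2}.
\]
\end{lemme}

\textbf{Proof.} We have $\nabla\varphi_\eta=K_1-K_\eta$ and $\Delta\varphi_\eta=2k_1^4-2\eta^2k_\eta^4$. Thus $\la\mu,\Delta\psi\ra\le4-4D_\eta(\mu)$ and $|\nabla\psi|\le2k_\eta*\mu$. By \eqref{ker},
\[
|\Gamma_\psi(x,y)|\le2+2\int k_\eta(x-z)k_\eta(y-z)\mu(dz),
\]
also when $x=y$. The left-hand side of the claim is therefore at most $C-4D_\eta(\mu)+C\int(k_\eta*\mu)^2d\mu$. By Lemma \ref{near}, the last integral is at most $C\e_0D_\eta(\mu)+2\rho^{-2}$. \fin

We will allow ourselves to decrease $\e_0$ finitely many times. The last lemma concerns a measure close to a critical atom. Set
\[
p(x)=(1-|x|^2)_+,\qquad\phi=p^3 .
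\]

\begin{lemme}\label{mono}
There is $\e>0$ with the following property. Let $\mu\in\bP$ satisfy
\[
\mu(B_{1/\e})\le m_c+\e,\qquad w:=\la\mu,\phi\ra\ge m_c-\e,\qquad\la\mu,\nabla\phi\ra=0.
\]
Then for some $\kappa\in[11,13]$,
\[
-\cL(\mu,-\phi)\ge\kappa(w-m_c)+6\int|x|^2p\,d\mu .
\]
\end{lemme}

\textbf{Proof.} We have $\nabla\phi=-6xp^2$, $\nabla^2\phi=-6p^2I+24p\,x\otimes x$ and $\Delta\phi=-12p^2+24|x|^2p$. With $\Gamma=\Gamma_{-\phi}$, we must bound $\la\mu,\Delta\phi\ra+\frac\chi2\iint\Gamma\,d\mu\,d\mu$ from below.

Let $\mu_1$ be the restriction of $\mu$ to $B_{1/4}$, let $m$ be its mass, and let $\mu_2=\mu-\mu_1$. Put
\[
v=\int|x|^2d\mu_1,\qquad q=\int p\,d\mu_2\le16\int|x|^2p\,d\mu_2,\qquad\kappa=3\chi m.
\]
The assumptions give $\int_{B_{1/\e}}(1-\phi)d\mu\le2\e$. Hence $v=O(\e)$, $\int|x|^{-1}d\mu_2=O(\e)$, $\chi m=4+O(\e)$ and $\kappa=12+O(\e)$.

\textit{Step 1. The core.} On $B_{1/4}$ we have $\Delta\phi\ge-12+45|x|^2$ and $-\nabla^2\phi\ge(6-36|x|^2)I$. By convexity of $|x|^2$, this gives $\Gamma(x,y)\ge6-18(|x|^2+|y|^2)$ on $B_{1/4}\times B_{1/4}$. The terms involving only $\mu_1$ are thus at least
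\[
-12m+45v+3\chi m^2-18\chi mv=\kappa(m-m_c)-(27+O(\e))v.
\]
Next, $m=w+\la\mu_1,1-\phi\ra-\la\mu_2,\phi\ra$, and $1-\phi\ge\frac{45}{16}|x|^2$ on $B_{1/4}$. Since $12\cdot\frac{45}{16}-27=\frac{27}4$, these terms are at least
\[
\kappa(w-m_c)+\tfrac{27}4v-12\la\mu_2,\phi\ra-C\e(v+q).
\]

\textit{Step 2. The cross terms.} For $|y|<1/4\le|x|$,
\[
\Gamma(x,y)=6p(x)^2+K(x)\cdot\nabla\phi(y)+O\big(|y|p(x)+|y|^2|x|^{-2}\big).
\]
Indeed, if $|y|\le|x|/2$, we use $K(x-y)=K(x)+O(|y||x|^{-2})$. Otherwise $|y|\ge1/8$ and $p(x)\ge3/4$, and all the terms are bounded. Since $\la\mu_1,\nabla\phi\ra=-\la\mu_2,\nabla\phi\ra=O(q)$ and $\int|y|d\mu_1\le\sqrt v$, we obtain
\[
\chi\iint\Gamma\,d\mu_2\,d\mu_1=24\la\mu_2,p^2\ra+O(\sqrt\e)(v+q).
\]

\textit{Step 3. The outer terms.} We have $|\nabla\phi(x)-\nabla\phi(y)|\le C|x-y|(p(x)+p(y))$, and $\nabla\phi$ vanishes outside $B_1$. So $|\Gamma(x,y)|\le C(p(x)/|y|+p(y)/|x|)$ for $|x|,|y|\ge1/4$. It follows that $\iint\Gamma\,d\mu_2\,d\mu_2=O(\e q)$.

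We add $\la\mu_2,\Delta\phi\ra$ to the three contributions. Since $\Delta\phi+24p^2-12\phi\ge24|x|^2p$,
\[
-\cL(\mu,-\phi)\ge\kappa(w-m_c)+\tfrac{27}4v+24\int|x|^2p\,d\mu_2-C\sqrt\e\,(v+q).
\]
The claim follows for $\e$ small. \fin

\section{Generalized solutions}\label{sec3}

The following class contains all the limits of unexploded particle systems. Test functions belong to $C^{1,2}_b([0,T]\times\R^2)$.

\begin{defi}
A flow $f\in C([0,T],\bP)$ is a \emph{generalized solution} with control $h$ if $\cE_T(h)<\infty$ and, for all $s<t$ and all test functions $\varphi$,
\begin{equation}\label{G}
\la f_t,\varphi_t\ra-\la f_s,\varphi_s\ra\le\int_s^t\big[\la f_u,\partial_u\varphi_u+h_u\cdot\nabla\varphi_u\ra+\cL(f_u,\varphi_u)\big]du.
\end{equation}
It is \emph{free} if $h=0$. Its initial value may be any element of $\bP$.
\end{defi}

If $f\in L^2((0,T)\times\R^2)$, then $K*f\in L^2(f_tdt)$ by \eqref{HLS}, and \eqref{G} is equivalent to \eqref{CKS}. In general, \eqref{G} applied to $\pm\varphi$ gives, for $\varphi\in C^2_b$,
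\begin{equation}\label{modu}
|\la f_t-f_s,\varphi\ra|\le C\|\nabla^2\varphi\|_\infty(t-s)+2\|\nabla\varphi\|_\infty\sqrt{\cE_T(h)(t-s)}.
\end{equation}

Let $\mathcal X_T$ be the set of pairs $(\sigma,f)\in[0,T]\times C([0,T],\bP)$ with $f$ constant on $[\sigma,T]$. On $\mathcal X_T$ we define
\[
G_\varphi(\sigma,f)=\la f_\sigma,\varphi_\sigma\ra-\la f_0,\varphi_0\ra-\int_0^\sigma\big[\la f_u,\partial_u\varphi_u+|\nabla\varphi_u|^2\ra+\cL(f_u,\varphi_u)\big]du
\]
and $\cA=\sup_\varphi G_\varphi$. By the Fatou lemma, these functions are lower semicontinuous.

\begin{lemme}\label{action}
(i) $\cA(\sigma,f)$ is finite if and only if $f$ is a generalized solution on $[0,\sigma]$. It is then the minimum of $\cE_\sigma(h)$ over the controls $h$ of $f$.\\
(ii) The pairs with $\cA\le a$ and with initial value in a given compact subset of $\bP$ form a compact set.
\end{lemme}

\textbf{Proof.} If \eqref{G} holds, then $\cA\le\cE_\sigma(h)$, because $h\cdot\nabla\varphi-|\nabla\varphi|^2\le|h|^2/4$. Conversely, assume $\cA<\infty$, and let $\|\cdot\|$ be the norm of $L^2(f_udu)$ on $[0,\sigma]$. The map $J(\varphi)=G_\varphi+\|\nabla\varphi\|^2$ is superlinear. Optimizing over the positive multiples of $\varphi$ gives $J(\varphi)\le2\sqrt\cA\|\nabla\varphi\|$. By the Hahn-Banach theorem, a linear form lies between the two sides. The Riesz theorem represents it as $\int_0^\sigma\la f_u,h_u\cdot\nabla\varphi_u\ra du$ with $\|h\|\le2\sqrt\cA$. This is \eqref{G} on $[0,\sigma]$. Multiplying $\varphi$ by nonnegative approximations of $\mathbf 1_{[s,t]}$, we get \eqref{G} on $[s,t]$.

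For (ii), \eqref{modu} gives equicontinuity. Applied to cutoff functions at large scales, it also gives tightness, uniformly in time. We conclude by the Ascoli theorem and lower semicontinuity. \fin

The next lemma is a local virial argument. It holds for all $\chi\ge0$.

\begin{lemme}\label{virial}
Let $f^n$ be generalized solutions on $[0,s_0]$ (resp. on $[-s_0,0]$) whose energies tend to $0$. Assume that $f^n_0\to m\delta_0$ vaguely, with $m>0$. Then $\chi m\le4$ (resp. $\chi m\ge4$).
\end{lemme}

\textbf{Proof.} Take $0\le\varphi\in C_c^\infty(B_2)$ equal to $|x|^2$ on $B_1$, and $L\ge4$. We have $\Gamma_{\pm\varphi}=\pm2$ on $B_1\times B_1$, and $|\Gamma_{\pm\varphi}|\le C/L$ outside $B_L\times B_L$. Hence
\[
\cL(\mu,\pm\varphi)\le\pm m(4-\chi m)+C\big(|\mu(B_1)-m|+\mu(B_L\setminus B_1)+1/L\big).
\]
By \eqref{modu}, for $\mu=f^n_u$ with $|u|\le s$, the bracket is at most $C_Ls+1/L+o(1)$ as $n\to\infty$. Also $\la f^n_0,\varphi\ra\to0$. We apply \eqref{G} to $\varphi$ on $[0,s]$ (resp. to $-\varphi$ on $[-s,0]$), and we use that $\varphi\ge0$. This gives
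\[
0\le s\big[\pm m(4-\chi m)+C_Ls+C/L\big].
\]
Divide by $s$, let $s\to0$ and then $L\to\infty$. \fin

We can now describe generalized solutions up to their first atom.

\begin{prop}\label{struct}
Let $f$ be a generalized solution on $[0,T]$.\\
(i) An atom of $f_t$ has mass at most $m_c$ if $t<T$, and at least $m_c$ if $t>0$.\\
(ii) Assume that $f$ starts from the measure $f_0$ of \eqref{H}. Then $f\in L^2((0,s)\times\R^2)$ if and only if no $f_t$ with $t\le s$ has an atom.\\
(iii) For $h=0$, there is at most one controlled solution on $[0,T]$.
\end{prop}

\textbf{Proof.} (i) Let $z$ be an atom of $f_t$, of mass $m$. The image of $f_{t+R^2u}$ under $x\mapsto(x-z)/R$ is a generalized solution in the variable $u$. Its energy on $|u|\le1$ is that of $f$ on $|t'-t|\le R^2$, which tends to $0$ with $R$. Its value at $u=0$ tends vaguely to $m\delta_0$. We apply Lemma \ref{virial}.

(ii) If $f\in L^2$, then $f$ is a generalized solution for the sensitivity $0$, with control $h-\chi K*f$. The argument of (i) then excludes atoms at positive times, and \eqref{H} excludes them at time $0$.

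Conversely, assume that there are no atoms on $[0,s]$. Choose $\rho$ with $\omega_{f_t}(\rho)\le\e_0$ for $t\le s$. We have
\[
V_\eta(f_{t'})-V_\eta(f_t)=\la f_{t'}-f_t,\varphi_\eta*(f_t+f_{t'})\ra .
\]
We apply \eqref{G} on each interval of a partition of $[0,s]$ and let the mesh tend to $0$. The map $t\mapsto\varphi_\eta*f_t$ is continuous in $C^2_b$, so Lemma \ref{diss} yields
\[
V_\eta(f_s)+3\int_0^sD_\eta(f_t)dt\le V_\eta(f_0)+C\rho^{-2}s+\cE_s(h).
\]
Let $\eta\to0$, and use the Fatou lemma and Lemma \ref{near}.

(iii) All norms here are in space-time. Let $f,g$ be two solutions. By \eqref{HLS}, $K*f$ and $K*g$ lie in $L^4$, so that $F=(K*f)f-(K*g)g\in L^{4/3}$. We have $f-g=\chi\nabla\cdot U$ with $U_t=\int_0^te^{(t-s)\Delta}F_sds$. The parabolic Sobolev inequality gives $\|U\|_{4}+\|\nabla U\|_{2}\le C\|F\|_{4/3}$, and the Calder\'on-Zygmund theorem gives $\|K*(f-g)\|_4\le C\|U\|_4$. Hence
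\[
\|F\|_{4/3}\le\|K*f\|_4\|f-g\|_2+\|g\|_2\|K*(f-g)\|_4\le C(\|K*f\|_4+\|g\|_2)\|F\|_{4/3}.
\]
So $F=0$ on a short time interval, and we iterate. \fin

We record a consequence. Let $f$ be a generalized solution starting from $f_0$. By (i), the set of times at which $f$ has an atom is closed, and it does not contain $0$. By (ii), $f$ blows up at the first such time, in the sense of Definition \ref{defc}. Conversely, a solution which blows up at time $\zeta$ extends continuously to $[0,\zeta]$, by \eqref{modu}. The extension is a generalized solution, and $f_\zeta$ has an atom of mass at least $m_c$. Therefore
\begin{equation}\label{PhiA}
\Phi(t)=\inf\big\{\cA(\sigma,f):\ (\sigma,f)\in F_t,\ f\text{ starts from }f_0\big\},
\end{equation}
where $F_t\subset\mathcal X_T$, for any $T\geq t$, is the closed set of pairs such that $\sigma\le t$ and $f_\sigma$ has an atom of mass at least $m_c/2$.

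The next result is the key to the lower bound.

\begin{prop}\label{rigid}
Let $\chi>4$ with $\chi\notin4\mathbb N$, and let $T>0$. No free generalized solution on $[0,T]$ starts from a measure with an atom of mass at least $m_c$.
\end{prop}

\textbf{Proof.} Let $f$ be such a solution. After decreasing $T$, all its atoms have mass at most $m_c$, by Proposition \ref{struct}(i). Let $\e$ be given by Lemma \ref{mono}. By compactness, there is $R_0\le\sqrt T$ such that $f_t(B(z,R_0/\e))\le m_c+\e$ for all $t$ and $z$. For $R\le R_0$, consider the continuous function
\[
w(t,R)=\max_z\int\phi\Big(\frac{x-z}R\Big)f_t(dx).
\]

\textit{Step 1. A monotonicity formula.} Let $R(t)\in(0,R_0]$ be $C^1$ with $-1\le RR'\le0$. Fix a time $t$ at which $w:=w(t,R(t))\ge m_c-\e$, and a maximizer $z$. Let $\mu$ be the image of $f_t$ under $x\mapsto(x-z)/R(t)$. Then $\la\mu,\nabla\phi\ra=0$, so Lemma \ref{mono} applies to $\mu$.

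We use \eqref{G} on $[t,t+\delta]$ with the test function $-\phi((x-z)/R(u))$. The integrand is upper semicontinuous in $u$. Hence the lower right Dini derivative of $t\mapsto w(t,R(t))$ satisfies
\begin{equation}\label{dini}
D_+w\ge\frac1{R^2}\Big(-\cL(\mu,-\phi)+6RR'\int|x|^2p^2d\mu\Big)\ge\frac{\kappa\,(w-m_c)}{R^2},
\end{equation}
where $\kappa\in[11,13]$.

\textit{Step 2. Atoms persist and are isolated.} We first take $R$ constant. Since $w(0,R)\ge m_c$, \eqref{dini} and the Gr\"onwall lemma give $w(t,R)\ge m_c$ for all $t$. Letting $R\to0$, we see that every $f_t$ has an atom.

Next let $t_0\le T/2$ and $R(t)^2=R_0^2-2(t-t_0)$. Since $\int R(t)^{-2}dt$ diverges, \eqref{dini} would make $w$ unbounded if $w(t_0,R_0)>m_c$. So $w(t_0,R_0)\le m_c$. For $t\in(0,T/2)$, every atom of $f_t$ has mass exactly $m_c$. It is therefore the only mass in the open ball of radius $R_0$ around it.

Choose $t_0\in(0,T/2)$ at which the number $n\geq1$ of atoms is minimal, and call these atoms $z_1,\dots,z_n$. By continuity, for $t$ in some interval $[t_0,t_1]$, the atoms of $f_t$ lie in the balls $B(z_j,R_0/4)$. Each ball contains at most one atom, hence exactly one by minimality. The atomless part $g_t$ of $f_t$ thus vanishes on the balls $B(z_j,3R_0/4)$ and is continuous in $t$. Its mass $1-nm_c$ is positive, because $\chi\notin4\mathbb N$.

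\textit{Step 3. A vacuum cannot persist.} Let $\theta$ be smooth, with values in $[0,1]$, equal to $0$ on the balls $B(z_j,R_0/3)$ and to $1$ outside the balls $B(z_j,R_0/2)$. Put $\varphi(x)=\theta(x)e^{-\lambda|x-z_1|}$ with $\lambda\ge4/R_0$. In this step, $C$ may depend on $R_0$.

For $x$ in the support of $g_t$, we have $\Delta\varphi(x)\ge(\lambda^2-C\lambda)\varphi(x)$. If $y$ is an atom, then $|\Gamma_{-\varphi}(x,y)|\le C\lambda\varphi(x)$. If $y$ is also in the support of $g_t$, then
\[
|\Gamma_{-\varphi}(x,y)|\le C\lambda\min\big(\lambda,|x-y|^{-1}\big)(\varphi(x)+\varphi(y)).
\]
Here we use the Hessian of $\varphi$ when $|x-y|\le1/\lambda$, and its gradient otherwise. Pairs of atoms do not contribute. Thus, for every $\rho>0$,
\[
-\cL(f_t,-\varphi)\ge\big(\lambda^2-C\lambda^2\omega_{g_t}(\rho)-C\lambda(1+1/\rho)\big)\la f_t,\varphi\ra .
\]
We take $\rho$ small, uniformly in $t\in[t_0,t_1]$, and then $\lambda$ large. The factor is then at least $\lambda^2/2$. Since $g_{t_0}\neq0$, there are $c,L>0$ independent of $\lambda$ with $\la f_{t_0},\varphi\ra\ge ce^{-L\lambda}$. By \eqref{G},
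\[
1\ge\la f_{t_1},\varphi\ra\ge c\exp\big(\lambda^2(t_1-t_0)/2-L\lambda\big).
\]
This fails for $\lambda$ large. \fin

\section{Large deviations of the particle system}\label{sec4}

The particles are distinct for a.e. $t<\tau_N$. By the It\^o formula and the oddness of $K$, we thus have, for $t<\tau_N$,
\begin{equation}\label{ito}
d\la\mu^N_t,\varphi_t\ra=\big[\la\mu^N_t,\partial_t\varphi_t\ra+\cL(\mu^N_t,\varphi_t)+O(\|\nabla^2\varphi\|_\infty/N)\big]dt+dM_t,
\end{equation}
where $M$ is a continuous local martingale with $d\la M\ra_t=\frac2N\la\mu^N_t,|\nabla\varphi_t|^2\ra dt$.

We first check that the explosion is macroscopic. This is known from \cite{FJ,FT} for their solutions, and the argument is theirs.

\begin{lemme}\label{expl}
Let $m_cN\ge6$. Almost surely on $\{\tau_N<\infty\}$, the positions converge as $t\uparrow\tau_N$, and more than $m_cN-2$ of the limits coincide.
\end{lemme}

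\textbf{Proof.} By \eqref{ito}, $\la\mu^N_t,\varphi\ra$ converges as $t\uparrow\tau_N$ whenever $\nabla\varphi$ and $\nabla^2\varphi$ are bounded. This includes $\varphi=\sqrt{1+|x|^2}$. So the positions stay bounded and $\mu^N_t$ converges. The continuous path $(X^1_t,\dots,X^N_t)$ then has finitely many limit points, hence only one. By definition of $\tau_N$, there is a maximal set $S$ of $k\ge3$ particles with the same limit.

For a fixed set $S$ of size $k\geq3$, let $\bar X_S$ be its barycentre and $R=\sum_{i\in S}|X^i-\bar X_S|^2$. Let $\delta_t$ be the distance from $S$ to the other particles. The It\^o formula gives, for some Brownian motion $W$,
\begin{equation}\label{bessel}
dR_t=\big[(k-1)(4-\chi k/N)+O(R_t/\delta_t^2)\big]dt+\sqrt{8R_t}\,dW_t .
\end{equation}
If $3\le k\le m_cN-2$, then $(k-1)(4-\chi k/N)\ge4$. So $\log R$ is a continuous local martingale plus a drift bounded below by $-C/\delta_t^2$. On the event that $R_t\to0$ while $\delta_t$ has a positive limit, this local martingale would tend to $-\infty$. This has probability zero. \fin

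We turn to the upper bound. It will also be applied after a time shift, so we allow random initial positions.

\begin{prop}\label{upper}
Assume that $\bd(\mu^N_0,\nu)\le\delta_N$ a.s., for some $\nu\in\bP$ and some deterministic $\delta_N\to0$. For every closed set $F\subset\mathcal X_T$,
\[
\limsup_N\frac1N\log\PP\big((\tau_N\wedge T,\mu^N)\in F\big)\le-\inf\{\cA(\sigma,f):(\sigma,f)\in F,\ f\text{ starts from }\nu\}.
\]
The infimum is attained when it is finite.
\end{prop}

\textbf{Proof.} For $\varphi\in C_b^2$, the drift in \eqref{ito} is bounded by $C\|\nabla^2\varphi\|_\infty$. By the exponential martingale inequality, $M$ oscillates by more than $a$ on an interval of length $\delta$ with probability at most $C\exp(-cNa^2/(\delta\|\nabla\varphi\|_\infty^2))$. Applied to cutoff functions at large scales, this gives exponential compact containment. Applied to a fixed $\varphi$, it controls the modulus of continuity of $\la\mu^N_t,\varphi\ra$. So the laws of $(\tau_N\wedge T,\mu^N)$ are exponentially tight, see \cite[Chapter 4]{FK}, and we may assume that $F$ is compact.

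Since $\exp(NM-N^2\la M\ra/2)$ is a supermartingale, \eqref{ito} gives
\[
\E\exp\big(NG_\varphi(\tau_N\wedge T,\mu^N)\big)\le C_\varphi .
\]
Let $a$ be smaller than the infimum. A point of $F$ starting from $\nu$ has a neighbourhood on which $G_\varphi>a$ for some $\varphi$. The probability of this neighbourhood is at most $C_\varphi e^{-Na}$. Any other point has a neighbourhood of probability zero for $N$ large. A finite covering of $F$ proves the bound. The last claim follows from Lemma \ref{action}(ii). \fin

For the lower bound, we use probabilities $\tilde\PP\ll\PP$ under which
\begin{equation}\label{tilt}
\sqrt2\,dB^i_t=h^i_t\,dt+\sqrt2\,d\tilde B^i_t,\qquad\cC:=\frac1{4N}\sum_i\tilde\E\int_0^T|h^i_t|^2dt<\infty,
\end{equation}
where the $\tilde B^i$ are independent $\tilde\PP$-Brownian motions.

\begin{lemme}\label{pairs}
Assume \eqref{tilt}, and let $0<\eta\le\rho\le1$. Let $\sigma\le T$ be a stopping time such that $\sigma<\tau_N$ and $\omega_{\mu^N_t}(\rho)\le\e_0$ on $[0,\sigma]$. Then
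\begin{align}
3\,\tilde\E\int_0^\sigma D_\eta(\mu^N_t)dt&\le V_\eta(\mu^N_0)+C_\rho T+\cC+\frac{4T}{N\eta^2},\label{p1}\\
\tilde\E\int_0^\sigma\frac1{N^2}\sum_{i\ne j}|X^i_t-X^j_t|^{-3/2}dt&\le C_\rho(1+T+\cC).\label{p2}
\end{align}
\end{lemme}

\textbf{Proof.} Let $\varphi\in C^2_b$ be even and $\psi=2\varphi*\mu^N_t$. Under $\tilde\PP$, the process $N^{-2}\sum_{i,l}\varphi(X^i-X^l)$ has the drift
\begin{equation}\label{drift}
\frac2{N^2}\sum_{i\ne l}\Delta\varphi(X^i-X^l)-\frac\chi{2N^2}\sum_{i\ne j}\Gamma_\psi(X^i,X^j)+\frac1N\sum_ih^i\cdot\nabla\psi(X^i).
\end{equation}
For $\varphi=\varphi_\eta$, the first sum is at most $\la\mu^N,\Delta\psi\ra+4/(N\eta^2)$. So \eqref{p1} follows from Lemma \ref{diss}.

For \eqref{p2}, let $s\in(0,1]$, $k=k_s$, $u=k^{-1/2}$ and $\varphi=u-k_1^{-1/2}\in[-1,0]$. The first and second derivatives of $k_1^{-1/2}$ are bounded. We have $\nabla u=\frac12xk^{3/2}$, $\Delta u\ge\frac14k^{3/2}$ and
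\[
|\nabla u(a)-\nabla u(b)|\le C|a-b|\,k(a)^{3/4}k(b)^{3/4}.
\]
To see the last bound, assume $k(a)\ge k(b)$. Use $|\nabla^2u|\le Ck^{3/2}$ if $|a-b|\le1/(2k(b))$, and $|\nabla u|\le k^{1/2}$ otherwise.

Put $S=N^{-2}\sum_{i\ne l}k(X^i-X^l)^{3/2}$. The first term of \eqref{drift} is at least $S/2-C$. The third one is at least $-N^{-1}\sum_i|h^i|^2-S/8-C$, since $|\nabla\varphi|^2\le k^{3/2}/8+C$. The second one equals
\[
-\frac\chi{N^3}\sum_l\sum_{i\ne j}K(X^i-X^j)\cdot\big(\nabla\varphi(X^i-X^l)-\nabla\varphi(X^j-X^l)\big).
\]
The indices $l\in\{i,j\}$ contribute at most $C(1+S/N)$ in absolute value, and $1/N\le\e_0$. The other indices contribute at most
\[
C+\frac CN\sum_l\Big(\frac1N\sum_{i\ne l}k(X^i-X^l)^{3/4}\Big)^2\le C\e_0S+C_\rho .
\]
Here we applied the Cauchy-Schwarz inequality to the particles within distance $\rho$ of $X^l$. For $\e_0$ small, the drift is therefore at least $S/4-C_\rho-N^{-1}\sum_i|h^i|^2$. We integrate up to $\sigma$, take expectations and let $s\downarrow0$. \fin

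\begin{prop}\label{lower}
Assume \eqref{H}, and let $(f,h)$ be a controlled solution on $[0,T]$. For all $\delta>0$,
\[
\liminf_N\frac1N\log\PP\Big(\tau_N>T,\ \sup_{t\le T}\bd(\mu^N_t,f_t)<\delta\Big)\ge-\cE_T(h).
\]
\end{prop}

\textbf{Proof.} The idea is to cancel the interaction only at distances larger than $\eta$, and to show that the rest has a small effect.

\textit{Step 1. Parameters.} By Proposition \ref{struct}(ii), $f$ has no atoms. Fix $\rho\le1$ with $\sup_t\omega_{f_t}(2\rho)\le\e_0/2$, where we may assume $\e_0<m_c/2$. Given $\e>0$, choose $r\le\rho$ such that
\[
\sup_t\omega_{f_t}(2r)\le\e/2,\qquad\int_0^T\!\!\int\big((|K|\mathbf 1_{B_r})*f_t\big)^2f_t\,dx\,dt\le\e .
\]
This is possible by \eqref{HLS} and dominated convergence. We decrease $\delta$ so that $\bd(\mu,f_t)\le\delta$ implies $\omega_\mu(\rho)\le\e_0$ and $\omega_\mu(r)\le\e$. Let $\eta\le r$ and
\[
\sigma=T\wedge\inf\{t:\bd(\mu^N_t,f_t)\ge\delta\}.
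\]
For $N$ large, $\sigma<\tau_N$ by Lemma \ref{expl}.

\textit{Step 2. The change of probability.} The flow $f$ solves $\partial_tf=\Delta f-\nabla\cdot(bf)$ with $b=h-\chi K*f\in L^2(f_tdt)$. By the superposition principle \cite[Theorem 2.5]{Tr}, there is a law $Q$ on continuous paths, with marginals $f_t$, under which $\gamma_t-\gamma_0-\int_0^tb_s(\gamma_s)ds$ is $\sqrt2$ times a Brownian motion. Since $b\in L^2(f_tdt)$, $Q$ has a density $Z$ with respect to the law of $\xi+\sqrt2B$, $\xi\sim f_0$, and $\E^Q\log Z=\frac14\int_0^T\la f_t,|b_t|^2\ra dt$, see \cite{Fo}.

Disintegrating an optimal coupling of $\mu^N_0$ and $f_0$, we find laws $\pi_i$ such that
\[
\frac1N\sum_i\pi_i=f_0,\qquad\frac1N\sum_i\int\big(|y-x^{i,N}|\wedge1\big)\pi_i(dy)\to0 .
\]
We add to the initial $\sigma$-field variables $\xi^i\sim\pi_i$, independent of each other and of everything else. Set
\[
c^i_t=\chi K_\eta*\mu^N_t(X^i_t)\mathbf 1_{\{t<\sigma\}},\qquad Y^i_t=\xi^i+\sqrt2B^i_t-\int_0^tc^i_sds .
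\]
The $c^i$ are bounded. Let $\PP'$ be the Girsanov transform of $\PP$ under which the $(Y^i-\xi^i)/\sqrt2$ are independent Brownian motions, and let $\tilde\PP=\prod_iZ(Y^i)\cdot\PP'$.

Under $\tilde\PP$, the $Y^i$ are independent and the average of their laws is $Q$. By the Girsanov theorem, \eqref{tilt} holds with $h^i_t=b_t(Y^i_t)+c^i_t$. Moreover $\tilde\E\log(d\PP'/d\PP)=\sum_i\tilde\E\int_0^T(\frac12c^i\cdot b(Y^i)+\frac14|c^i|^2)dt$. Adding $\sum_i\tilde\E\log Z(Y^i)$, we get the relative entropy
\[
H(\tilde\PP|\PP)=N\cC .
\]

\textit{Step 3. Bounds uniform in $\eta$.} By Lemma \ref{near},
\[
\cC\le C(f,h,\rho)+C\e_0\,\tilde\E\int_0^\sigma D_\eta(\mu^N_t)dt.
\]
We may assume $C\e_0\le1$. Since $V_\eta(\mu^N_0)\to V_\eta(f_0)$, \eqref{p1} gives
\begin{equation}\label{unif}
\limsup_N\Big(\cC+\tilde\E\int_0^\sigma D_\eta(\mu^N_t)dt\Big)\le C_*,
\end{equation}
where $C_*$ does not depend on $\e$, $r$, $\delta$ or $\eta$. For $t\le\sigma$,
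\[
X^i_t-Y^i_t=x^{i,N}-\xi^i-\chi\int_0^t(K-K_\eta)*\mu^N_s(X^i_s)\,ds .
\]
So \eqref{ker}, \eqref{p2} and \eqref{unif} yield
\begin{equation}\label{close}
\limsup_N\frac1N\sum_i\tilde\E\Big[\sup_{t\le\sigma}|X^i_t-Y^i_t|\wedge1\Big]=O(\sqrt\eta).
\end{equation}
By the law of large numbers, $N^{-1}\sum_i\delta_{Y^i}\to Q$ in $\tilde\PP$-probability. Hence
\begin{equation}\label{close2}
\limsup_N\tilde\E\sup_{t\le\sigma}\bd(\mu^N_t,f_t)=O(\sqrt\eta).
\end{equation}
In particular, the event $A$ of the statement satisfies $\liminf_N\tilde\PP(A)\ge1-O(\sqrt\eta/\delta)$.

\textit{Step 4. The cost.} For a family of processes, write $\|a^i\|^2=N^{-1}\sum_i\tilde\E\int_0^T|a^i_t|^2dt$. We have $\|b(Y^i)+\chi K*f(Y^i)\|^2=4\cE_T(h)$. So it remains to estimate $\|c^i-\chi K*f(Y^i)\|$.

We split $K$ and $K_\eta$ with a Lipschitz cutoff equal to $1$ on $B_{r/2}$ and to $0$ outside $B_r$. The near part of $K*f(Y^i)$ has squared norm at most $\e$, by the choice of $r$. The near part of $c^i$ has squared norm at most $C\e C_*+o(1)$, by Lemma \ref{near} and \eqref{unif}.

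The far parts of the kernels are bounded and Lipschitz uniformly in $\eta$, and their difference tends uniformly to $0$ with $\eta$. By \eqref{close} and \eqref{close2}, the difference between the far parts of $c^i$ and of $\chi K*f(Y^i)$ thus vanishes in norm as $N\to\infty$ and then $\eta\to0$. Consequently
\[
\limsup_{\eta\to0}\limsup_N\sqrt{\cC}\le\sqrt{\cE_T(h)}+C\sqrt{\e(1+C_*)}.
\]
Finally, the entropy inequality gives $\log\PP(A)\ge-(N\cC+\log2)/\tilde\PP(A)$. We let $N\to\infty$, then $\eta\to0$ and then $\e\to0$. \fin

\textbf{Proof of Theorem \ref{traj}.} The lower bound is Proposition \ref{lower}. By compactness, the atoms of $f$ have mass at most some $m<m_c$. For $\delta$ small and $N$ large, Lemma \ref{expl} shows that the event in the statement implies $\tau_N>T$. Proposition \ref{upper} and the lower semicontinuity of $\cA$ then give the upper bound $-\cA(T,f)$. If $\cA(T,f)<\infty$, Proposition \ref{struct} shows that $f$ has no atoms and is a controlled solution. So $\cA(T,f)=I(f)$ by Lemma \ref{action}. \fin

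\section{The explosion time}\label{sec5}

We assume \eqref{H} in this section. By Lemma \ref{expl}, Proposition \ref{upper} and \eqref{PhiA}, for every $\chi\ge4$,
\begin{equation}\label{up}
\limsup_N\frac1N\log\PP(\tau_N\le t)\le-\Phi(t),
\end{equation}
and $\Phi(t)$ is attained when it is finite.

We now justify the definition of $T^*$ for $\chi>4$. Apply Proposition \ref{upper} to the closed set $F_T\cup\{\sigma=T\}$, which has probability one for $N$ large. We obtain a free generalized solution from $f_0$ which exists up to time $T$ or develops an atom. By Proposition \ref{struct}, \eqref{CKS} with $h=0$ thus has a unique maximal solution, which is global or blows up. If it were global, the images of $f_{R^2u}$ under $x\mapsto x/R$ would contradict Lemma \ref{virial} as $R\to\infty$, with $m=1$. So $T^*<\infty$.

The next lemma turns a statement on the equation into an explosion of the particle system.

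\begin{lemme}\label{restart}
Let $(f,h)$ be a controlled solution on $[0,s]$. Assume that no free generalized solution on $[0,s']$ starts from $f_s$. Then
\[
\liminf_N\frac1N\log\PP(\tau_N\le s+s')\ge-\cE_s(h).
\]
\end{lemme}

\textbf{Proof.} By Proposition \ref{lower}, there is a sequence $\delta_N\to0$ such that the events $A_N=\{\tau_N>s,\ \bd(\mu^N_s,f_s)\le\delta_N\}$ satisfy $\liminf_NN^{-1}\log\PP(A_N)\ge-\cE_s(h)$. They depend only on the past up to time $s$. So under $\PP(\cdot|A_N)$, the shifted process solves \eqref{PS} with random initial positions.

We apply Proposition \ref{upper} to this process, with $\nu=f_s$, $T=s'$ and $F=\{\sigma=s'\}$. The infimum is positive, since otherwise it would be attained by a free solution. Hence $\PP(\tau_N>s+s'|A_N)\to0$. \fin

We also need to bring a blow-up slightly forward.

\begin{lemme}\label{speed}
If $(f,h)$ blows up at time $\zeta$, there are controlled solutions which blow up strictly before $\zeta$, with energies arbitrarily close to $\cE_\zeta(h)$.
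\end{lemme}

\textbf{Proof.} We use the following result \cite[Theorem 7.4.1]{BKRS}. Let a flow of probability measures solve $\partial_tf=\Delta f-\nabla\cdot(bf)$ with $b\in L^2(f_tdt)$, and let its initial value have a first moment and a finite entropy. Then $\nabla\log f\in L^2(f_tdt)$, locally in time.

Here $b=h-\chi K*f$. Before $\zeta$, the first moment is finite, and $f_s\in L^2(\R^2)$ for a.e. $s$. So there are $s_1<s_2<\zeta$ such that $v=b-\nabla\log f$ lies in $L^2(f_tdt)$ on $[s_1,s_2]$. On this interval, $\partial_tf=-\nabla\cdot(vf)$. Running through it at speed $1+\e$ amounts to replacing $h$ by $h+\e v$. This advances the blow-up and changes the energy by $O(\e)$. \fin

We can now prove our main result.

\textbf{Proof of Theorem \ref{main}.} (i) The upper bound is \eqref{up}. By Lemma \ref{speed}, it suffices to show that $\liminf_NN^{-1}\log\PP(\tau_N\le t)\ge-\cE_\zeta(h)$ whenever $(f,h)$ blows up at a time $\zeta<t$.

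The measure $f_\zeta$ has an atom of mass at least $m_c$. By Proposition \ref{rigid}, no free generalized solution on $[0,t-\zeta]$ starts from $f_\zeta$. By Lemma \ref{action}(ii) with $a=0$, the same is true of $f_s$ for $s<\zeta$ close enough to $\zeta$. We conclude by Lemma \ref{restart}.

(ii) A free generalized solution on $[0,t]$ starting from $f_0$ would have an atom of mass $m_c$ at time $T^*<t$, by Proposition \ref{struct}. This is excluded by Proposition \ref{rigid}. The upper bound then follows from Proposition \ref{upper} with $F=\{\sigma=t\}$.

For the lower bound, we apply Proposition \ref{lower} to $f_s=e^{s\Delta}f_0$ and $h=\chi K*f$. This is a controlled solution, because an integration of the heat kernel in time gives
\begin{equation}\label{heat}
\int_0^t\|e^{s\Delta}f_0\|_{L^2}^2ds\le C_t\Big(1+\iint\log\big(1+|x-y|^{-2}\big)f_0(dx)f_0(dy)\Big)<\infty .
\end{equation}
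This concludes the proof. \fin

\textbf{Proof of Theorem \ref{rate}.}

\textit{Step 1. Upper bound for small times.} Let $\e>0$. Choose $z$ and a compactly supported measure $g\le f_0$, of mass $m>m_c$, with $\int|x-z|^2g(dx)\le\cW+\e$. We may assume $z=0$.

Let $t<1$. We let $f_0-g$ follow the heat flow, and we let $g$ follow Brownian bridges which end at $0$ at time $t$. More precisely, for $s\le s_1:=t-t^2$, put $\lambda=1-s/t$. Let $g_s$ be the image of $e^{(s/\lambda)\Delta}g$ under $x\mapsto\lambda x$, and set
\[
f_s=g_s+e^{s\Delta}(f_0-g).
\]
The flow $g_s$ has the drift $-x/(t-s)$. So $f$ has the drift $b_s=-\frac x{t-s}\frac{g_s}{f_s}$, and
\[
\int_0^{s_1}\la f_s,|b_s|^2\ra ds\le\int_0^{s_1}\Big(\frac{\cW+\e}{t^2}+\frac{4s}{t(t-s)}\Big)ds\le\frac{\cW+\e}t+4\log\frac1t .
\]
The change of variable $u=s/\lambda$ gives $\int_0^{s_1}\|g_s\|_{L^2}^2ds\le\int_0^1\|e^{u\Delta}g\|_{L^2}^2du$. By \eqref{heat} and \eqref{HLS}, $K*f$ is thus bounded in $L^2(f_sds)$, uniformly in $t$. Hence $f$ is a controlled solution with $h=b+\chi K*f$, and $\cE_{s_1}(h)\le(\cW+2\e)/(4t)$ for $t$ small.

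The measure $g_{s_1}$ lives at scale $t$, and $f_0-g$ has no atoms. So the image of $f_{s_1}$ under $x\mapsto x/\sqrt t$ tends vaguely to $m\delta_0$ as $t\to0$. By Lemma \ref{virial}, for $t$ small, no free generalized solution on $[0,\e t]$ starts from $f_{s_1}$. Lemma \ref{restart} and \eqref{up} now give
\[
-\Phi((1+\e)t)\ge\liminf_N\frac1N\log\PP\big(\tau_N\le(1+\e)t\big)\ge-\frac{\cW+2\e}{4t}.
\]
Therefore $\limsup_{t\to0}t\,\Phi(t)\le\cW/4$.

\textit{Step 2. Lower bound for small times.} Let $(f,h)$ be a minimizer for $\Phi(t)$. It blows up at a time $\zeta\le t$, with an atom at some point $z_t$. Fix $L,\e>0$. Take $\beta$ smooth, vanishing on $(-\infty,0]$, with $0\le\beta'\le1$ and $\beta(r)\ge r-\e$. The function
\[
\varphi_u(x)=\frac1{4t}\,\beta\Big(L^2-\frac{|x-z_t|^2}{1+\e-u/t}\Big),\qquad u\le t,
\]
is nonnegative, and satisfies $\partial_u\varphi+|\nabla\varphi|^2\le0$ and $|\nabla^2\varphi|\le C_{L,\e}/t$. Since $\Phi(t)\ge G_\varphi(\zeta,f)$,
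\[
4t\,\Phi(t)\ge m_c(L^2-\e)-\int\Big(L^2-\frac{|x-z_t|^2}{1+\e}\Big)_+f_0(dx)-C_{L,\e}t .
\]
Consider a sequence $t\to0$. If $|z_t|\to\infty$ along it, then $t\,\Phi(t)\to\infty$, because $L$ is arbitrary. If $z_t\to z$, we let $\e\to0$ after $t\to0$, and we get
\[
\liminf4t\,\Phi(t)\ge m_cL^2-\int(L^2-|x-z|^2)_+f_0(dx).
\]
Choose $L$ such that $f_0(B(z,L))\le m_c\le f_0(\bar B(z,L))$. The right-hand side then equals $\int|x-z|^2g(dx)$ for some $g\le f_0$ of mass $m_c$, so it is at least $\cW$. This proves (ii).

\textit{Step 3. Proof of (i).} The function $\Phi$ is nonincreasing by definition, hence finite by Step 1, and it is attained. It is left-continuous by Lemma \ref{speed}. It is right-continuous by \eqref{PhiA} and Lemma \ref{action}(ii). Finally, $\Phi(t)=0$ exactly when the solution with $h=0$ blows up by time $t$, that is, when $t\ge T^*$. \fin

It remains to treat the critical case.

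\textbf{Proof of Theorem \ref{crit}.} Let $R_t=N{\rm Var}(\mu^N_t)$. By \eqref{bessel} with $k=N$ and $\chi=4$, $R/2$ is a squared Bessel process of dimension $0$ up to time $\tau_N$. Such a process, started from $x$, hits $0$ by time $t$ with probability $e^{-x/(2t)}$, see \cite[Chapter XI]{RY}. Since $R>0$ on $[0,\tau_N)$,
\[
\PP(\tau_N\le t)\ge\exp\big(-N{\rm Var}(\mu^N_0)/(4t)\big).
\]

In view of \eqref{up}, it remains to show that $\Phi(t)\ge{\rm Var}(f_0)/(4t)$. Let $(f,h)$ blow up at a time $\zeta\le t$. Since $m_c=1$, we have $f_\zeta=\delta_z$ for some $z$. Take a smooth function $\varrho$ with $\varrho(r)=r$ on $[0,1]$ and $0\le\varrho'\le1$, constant on $[2,\infty)$. For $t'>t$ and $L>0$, set
\[
\varphi_u(x)=-\frac{L^2\varrho(|x-z|/L)^2}{4(t'-u)} .
\]
Then $\partial_u\varphi+|\nabla\varphi|^2\le0$. As $L\to\infty$, $\cL(f_u,\varphi_u)$ stays bounded and tends to $-(4-\chi)/(4(t'-u))=0$. So the inequality $\cE_\zeta(h)\ge G_\varphi(\zeta,f)$ gives, in the limit,
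\[
\cE_\zeta(h)\ge\frac1{4t'}\int|x-z|^2f_0(dx)\ge\frac{{\rm Var}(f_0)}{4t'} .
\]
We let $t'\downarrow t$. \fin

\end{document}
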